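# Unit interval graphs of large clique-width: a sharp bound, and an extension to proper circular-arc graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Lozin proved that every proper hereditary subclass of unit interval graphs has bounded clique-width. We prove the optimal form of this theorem: a unit interval graph of linear clique-width greater than $k$ contains every $k$-vertex unit interval graph as an induced subgraph. We also determine all hereditary classes of proper circular-arc graphs of bounded clique-width. The minimal classes of unbounded clique-width form an explicit continuum, and the unit interval graphs are one endpoint of it.

## 1. Introduction

Graphs are finite, and "contains" and "$F$-free" refer to induced subgraphs. We write $\operatorname{cw}$ for clique-width. We write $\operatorname{lcw}$ for linear clique-width, the variant in which vertices are added one at a time. Thus $\operatorname{cw}\le\operatorname{lcw}$.

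### Previous results

Unit interval graphs have unbounded clique-width [7]. Lozin [11] showed that they form a minimal hereditary class with this property. His preprint bounds the clique-width by $O(k^3)$ when a $k$-vertex unit interval graph is forbidden.

Collins, Foniok, Korpelainen, Lozin and Zamaraev [5] found infinitely many other minimal classes. They bound the linear clique-width of their subclasses quadratically in the side length of a forbidden grid. Brignall and Cocks found uncountably many minimal classes [3]. They also gave a general sufficient condition for minimality [4], which covers unit interval graphs and yields bounded linear clique-width in proper subclasses.

Linear bounds are known for particular forbidden graphs. For example, the linear clique-width of a unit interval graph is at most its independence number plus one [8]. I know of no earlier linear bound for an arbitrary forbidden graph.

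For circular-arc graphs, Hliněný, Pokrývka and Roy [10] showed that unit circular-arc graphs of independence number two have unbounded clique-width. So the unit interval graphs are not the only obstruction. I know of no earlier classification of the obstructions.

### New results

**Theorem 1.** *Let $F$ be a unit interval graph with $k$ vertices. Every $F$-free unit interval graph has linear clique-width at most $k$.*

The bound is attained for every $k\ge3$, even for clique-width. Indeed, the $(k-2)$nd power of a sufficiently long path is a $K_k$-free unit interval graph, and both its widths equal $k$ [9]. Theorem 1 is an induced analogue of the sharp excluded-forest theorem for pathwidth [2].

A *proper circular-arc graph* is the intersection graph of a family of arcs of a circle, none containing another. Let $\|x\|$ be the distance from $x$ to the nearest integer. For $0<\alpha<1/2$, let $\mathcal U_\alpha$ be the class of graphs with the following kind of model. The vertices are distinct points of $\mathbb R/\mathbb Z$, no two at distance exactly $\alpha$, and $u,v$ are adjacent if and only if $\|u-v\|<\alpha$. These are proper circular-arc graphs.

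Let $\Xi$ consist of

- the irrational numbers in $(0,1/2)$;
- a symbol $r^+$ for each rational $r\in[0,1/2)$;
- a symbol $r^-$ for each rational $r\in(0,1/2]$.

Define $\mathcal U_{r^\pm}$ as the class of graphs that belong to $\mathcal U_{r\pm\delta}$ for all sufficiently small $\delta>0$. Then $\mathcal U_{0^+}$ is the class of unit interval graphs. A unit interval model can be scaled down, and conversely a circular model with $k$ points and $\alpha<1/k$ can be cut at a gap longer than $\alpha$.

**Theorem 2.** *For a hereditary class $\mathcal C$ of proper circular-arc graphs, the following are equivalent:*

1. *$\mathcal C$ has unbounded clique-width;*
2. *$\mathcal C$ has unbounded linear clique-width;*
3. *$\mathcal U_\xi\subseteq\mathcal C$ for some $\xi\in\Xi$.*

*The classes $\mathcal U_\xi$, $\xi\in\Xi$, are pairwise incomparable. Hence they are exactly the minimal hereditary classes of proper circular-arc graphs of unbounded clique-width. If $F\in\mathcal U_\xi$ has $k$ vertices, then every $F$-free graph in $\mathcal U_\xi$ has linear clique-width at most $92k$.*

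Lozin's theorem is the minimality of the single class $\mathcal U_{0^+}$. The sufficient condition of [4] may apply to other individual classes on the list. The main point of Theorem 2 is that the list is complete.

Theorem 2 rests on an induced grid theorem with linear bounds. For irrational $\theta\in(0,1/2)$, let $H_n^\theta$ have vertices $(i,j)$, where $0\le i<n$ and $1\le j\le n$, and the following edges:

- $(i,j)$ and $(i+1,j')$ are adjacent if and only if $j'\le j$;
- if $|i-i'|\ne1$, distinct vertices $(i,j)$ and $(i',j')$ are adjacent if and only if $\|(i-i')\theta\|<\theta$.

**Theorem 3.** *Let $n,k\ge2$, and let $\theta$ range over the irrationals in $(0,1/2)$.*

*(a) A proper circular-arc graph $G$ with $\operatorname{lcw}(G)>46n$ contains some $H_n^\theta$. If $G\in\mathcal U_\theta$, that same $\theta$ can be used.*

*(b) $\operatorname{cw}(H_n^\theta)\ge n/40$.*

*(c) $H_n^\theta\in\mathcal U_\theta$, and $H_{2k}^\theta$ contains every graph in $\mathcal U_\theta$ with at most $k$ vertices.*

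For $\theta<1/n$, the graph $H_n^\theta$ is Lozin's canonical graph $H_{n,n}$. So (a) also replaces the cubic bound for $H_{n,n}$-free unit interval graphs by a linear one. Parts (a) and (b) give $\operatorname{lcw}=O(\operatorname{cw})$ on proper circular-arc graphs. The constants in Theorems 2 and 3 are not optimized.

### Vertex orderings

For $A\subseteq V(G)$, let $\mu(A)$ be the number of distinct sets $N(v)\setminus A$ with $v\in A$. Adding one vertex to $A$ increases $\mu$ by at most one. We use the following standard fact.

**Lemma 4.** *If $V(G)$ has an ordering in which every prefix $A$ satisfies $\mu(A)\le w$, then $\operatorname{lcw}(G)\le w+1$.*

*Proof.* Keep one label for each outside neighbourhood of the current prefix. Give the next vertex a spare label and join it to the appropriate labels. Then merge labels whose outside neighbourhoods have become equal. ∎

## 2. Proof of Theorem 1

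We may assume that $k\ge2$ and that the $F$-free graph $G$ is nonempty. We may also assume that $G$ has no isolated vertices, since these can be added at the end without new labels.

Represent $G$ by a finite set $V\subset\mathbb R$, with $u,v$ adjacent if and only if $|u-v|<1$. Choose the model so that **no two vertices are congruent modulo 1**.

### 2.1 Down-sets

A *down-set* is a set $X\subset\mathbb R$ with $X-1\subseteq X$ that is the union of a ray $(-\infty,b)$ and finitely many bounded intervals of the form $[a,a')$. Define
$$
\operatorname{top}(X)=\{x\in X:x+1\notin X\},
$$
$$
\operatorname{cost}(X)=\#\{\text{components of }X\}+|V\cap\operatorname{top}(X)|.
$$

**Lemma 5.** *Every down-set satisfies $\mu(V\cap X)\le\operatorname{cost}(X)$. The inequality is strict if the unbounded component of $X$ contains no point of $V+1$.*

*Proof.* Group the vertices $v\in X\setminus\operatorname{top}(X)$ by the component containing $v+1$. If $u<v$ are in the same group, then $[u+1,v+1]\subseteq X$, and hence $[u-1,v-1]\subseteq X$. Any third vertex adjacent to exactly one of $u,v$ lies in one of these two intervals. So each group has a single outside neighbourhood. Under the extra hypothesis, the group of the unbounded component is empty. ∎

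The next lemma uses the uncrossing argument of Bienstock and Seymour [1].

**Lemma 6.** *Let $\emptyset=A_0,A_1,\dots,A_N=V$ satisfy $|A_{i+1}\setminus A_i|\le1$. Suppose each $A_i$ is the intersection of $V$ with a down-set of cost at most $w$. Then $\operatorname{lcw}(G)\le w+1$.*

*Proof.* Down-sets are closed under union and intersection. Components can be counted by their right endpoints. So the cost is a sum of indicators of the conditions "the points just left of $z$ are in $X$, and $z\notin X$" and "$v\in X$ and $v+1\notin X$". Each of these indicators is submodular. Therefore
$$\kappa(A)=\min\{\operatorname{cost}(X):X\text{ is a down-set with }V\cap X=A\}$$
satisfies $\kappa(A\cap B)+\kappa(A\cup B)\le\kappa(A)+\kappa(B)$.

Among sequences of length $N$ satisfying the hypothesis, minimize first $\sum\kappa(A_i)$ and then $\sum|A_i|$. Suppose $A_i\not\subseteq A_{i+1}$. If $\kappa(A_i\cap A_{i+1})\le\kappa(A_i)$, replace $A_i$ by the intersection. Otherwise $\kappa(A_i\cup A_{i+1})<\kappa(A_{i+1})$, and we replace $A_{i+1}$ by the union. Either replacement preserves the hypothesis and contradicts minimality.

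So the sequence is increasing, and Lemmas 4 and 5 apply. ∎

### 2.2 Spirals

A *spiral* is a sequence of *events* $(v_t,\varepsilon_t)\in V\times\{-1,0,1\}$, $0\le t\le L$, such that

- $v_0=\min V$;
- $v_{t+1}$ is the least vertex greater than $v_t+\varepsilon_t$;
- no vertex is greater than $v_L+\varepsilon_L$.

Event $t$ has *type* $\varepsilon_t$ and *time* $s_t=v_t-\sum_{i<t}\varepsilon_i$. The times strictly increase. Put
$$\gamma(s)=s+\sum_{t:\,s_t\le s}\varepsilon_t .$$
Then the left limit $\gamma(s_t-)$ is $v_t$, and $\gamma(s_t)=v_t+\varepsilon_t$. Moreover, $\gamma(s)\in V$ exactly when $s$ is the time of an event of type $0$.

Define the down-set
$$X_s=\{\gamma(x)-j:\ s-1\le x<s,\ j=0,1,2,\dots\}.$$
Its top is $\gamma([s-1,s))$. It contains no vertex for very small $s$, and every vertex for very large $s$.

The membership of a vertex $v$ in $X_s$ can change only immediately after a time $s\equiv v\pmod1$. Say that $v$ *enters* at such a time $s$ if
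$$\gamma(s-1)<v\le\gamma(s).$$
There are finitely many entry times, and only one vertex enters at each. Hence the sets $V\cap X_s$ at the successive entry times, followed by $V$, start with $\emptyset$ and gain at most one vertex at each step.

A *window* is a time interval $(s-1,s]$. Let $N_+,N_0,N_-$ count its events of types $1,0,-1$.

**Lemma 7.** *Let $s$ be an entry time, with window $(s-1,s]$. Then either $\operatorname{cost}(X_s)=N_++N_0$, or else $N_+>N_-$ and $\operatorname{cost}(X_s)=N_++N_0+1$.*

*Proof.* Let $v$ be the entering vertex, and let $N'_+,N'_0,N'_-$ count the events in the open interval $(s-1,s)$. The point $\gamma(s-1)$ is congruent to $v$ and smaller than $v$, so it is not a vertex. Thus the top of $X_s$ contains exactly $N'_0$ vertices.

We count right endpoints of components by residue class. For $x\in(s-1,s)$, the class of $x$ contains one right endpoint if an event of type $-1$ occurs at time $x$, and none otherwise. The class of $s$ contains $\max(0,\Delta)$ right endpoints, where
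$$\Delta=\gamma(s-)-\gamma(s-1)=1+N'_+-N'_-.$$
So if $\Delta\ge0$, the cost is $N'_++N'_0+1$.

Suppose an event occurs at time $s$. Its vertex $\gamma(s-)$ is congruent to $v$, so it equals $v$. Hence $\Delta\ge1$, and the event has type $0$ or $1$ because $v\le\gamma(s)$. This gives the first alternative.

Otherwise $\gamma(s-)=\gamma(s)$ is not a vertex, so it is at least $v+1$. Then $\Delta\ge2$, which gives the second alternative. ∎

Call a spiral *sparse* if $N_++N_0\le k-1$ in every window. Call a window *critical* if $N_++N_0=k-1$ and $N_+>N_-$. Lemmas 6 and 7 give the following.

**Corollary 8.** *In a sparse spiral, the cost at an entry time is at most $k$, and at most $k-1$ unless the window is critical. If some sparse spiral has no critical window, then $\operatorname{lcw}(G)\le k$.*

### 2.3 The case where some component of $F$ is not complete

Take a model $f_1<\dots<f_k$ of $F$ with no two points at distance exactly $1$. Place a non-complete component first, and let its vertices be $1,\dots,p$. Consecutive vertices among these are adjacent, while $1$ and $p$ are not.

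We encode $F$ by difference constraints, as is usual for unit interval models (see [12]). Form a weighted digraph on $\{1,\dots,k\}$ with the arcs

- $a\to a+1$, of weight $0$;
- $a\to b$, of weight $1$, whenever $a<b$ are nonadjacent;
- $a\to b$, of weight $-1$, whenever $a>b$ are adjacent.

An arc $a\to b$ of weight $\varepsilon$ satisfies $f_b>f_a+\varepsilon$. So every closed walk has weight at most $-1$. A map $\varphi:\{1,\dots,k\}\to V$ satisfying $\varphi(b)>\varphi(a)+\varepsilon$ for every arc would give a copy of $F$ in $G$. Hence every map violates some arc.

**Constructing the spiral.** Start with $\varphi(a)=\min V$ for all $a$. Repeatedly choose a violated arc $a\to b$, choosing one of weight $1$ whenever possible. If its weight is $\varepsilon$, reset $\varphi(b)$ to the least vertex greater than $\varphi(a)+\varepsilon$. This strictly increases $\varphi(b)$, so eventually the required vertex does not exist.

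Trace this failed step backwards. From a step using $a\to b$, pass to the most recent earlier assignment of $\varphi(a)$, and continue until an initial assignment is reached. In chronological order, this gives a walk $a_0\to\dots\to a_{L+1}$ and a spiral $(v_t,\varepsilon_t)$. Here $v_t$ is the value assigned to $\varphi(a_t)$, and $\varepsilon_t$ is the weight of the arc $a_t\to a_{t+1}$.

**The spiral is sparse.** If $a_t=a_{t'}$ with $t<t'\le L$, then $v_t<v_{t'}$, and so
$$s_{t'}-s_t=v_{t'}-v_t-(\varepsilon_t+\dots+\varepsilon_{t'-1})>1.$$
Thus the events of a window correspond to a walk whose arcs have distinct tails. An arc of weight $0$ or $1$ increases the index, so its tail is not $k$. Hence $N_++N_0\le k-1$.

**No window is critical.** Suppose one is, and consider its walk. Each of $1,\dots,k-1$ is the tail of an arc of nonnegative weight, so $N_-\le1$.

If $N_-=0$, the walk is $1\to2\to\dots\to k$, and it has an arc of weight $1$.

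If $N_-=1$, all $k$ indices occur as tails, so the walk is a path followed by a cycle. The cycle has negative weight. It therefore consists of the arc of weight $-1$, which leaves $k$, and arcs of weight $0$. So its vertex set is $\{b,\dots,k\}$ for some $b$. The tails of the path are then $1,\dots,b-1$, in this order. Since $N_+\ge2$, an arc of weight $1$ occurs before the last arc of the path.

In both cases the walk begins $1\to2\to\dots\to a\to a+1$, where the last arc has weight $1$ and the earlier arcs have weight $0$. Since $a$ and $a+1$ are nonadjacent, $a\ge p$. If $t$ is the first event of the window, it follows that
$$v_{t+p-1}-v_t=s_{t+p-1}-s_t<1.$$

However, $v_{t+p-1}$ was assigned to $\varphi(p)$ using an arc of weight $0$. At that moment $\varphi(1)\ge v_t$, and the arc $1\to p$ of weight $1$ was not violated. So $\varphi(p)$ already exceeded $v_t+1$, a contradiction.

Corollary 8 completes this case.

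### 2.4 The case where $F$ is a disjoint union of cliques

Let the cliques have sizes $k_1\le\dots\le k_r$. Construct a spiral in phases. In phase $i$, use events of type $0$ until reaching a vertex $u_i$ that completes a $k_i$-clique among the vertices visited in this phase. At $u_i$ use type $1$, and begin phase $i+1$. Stop when there is no next vertex.

Vertices from different phases are nonadjacent. Since $G$ is $F$-free, phase $r$ is never completed. Within a window, the type-$0$ events of phase $i$ occur at pairwise adjacent vertices, so there are at most $k_i-1$ of them. Therefore
$$N_++N_0\le(r-1)+\sum_i(k_i-1)=k-1.$$
By Corollary 8, we may assume that a critical window exists. Then $r\ge2$. Every critical window contains all $r-1$ events of type $1$, and exactly $k_1-1$ type-$0$ events of phase $1$.

**Suppose $k_1\le2$.** As $G$ has no isolated vertices, phase $1$ has exactly $k_1$ events. So every critical window $(s-1,s]$ contains $s_0=\min V$.

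For such a window, $\gamma(s-1)=s-1$, and so $s\notin X_s$. Every point of $V+1$ exceeds $s$. The strict form of Lemma 5 and Corollary 8 therefore give $\mu(V\cap X_s)\le k-1$ at every entry time.

There are no events of type $-1$, so the sets $X_s$ increase with $s$. Lemma 4 applies.

**Suppose $k_1\ge3$.** Put $m=k_r$, and translate so that $u_1=0$. Put $\rho=1$ if $r=2$, and $\rho=r$ otherwise. Then
$$k\ge m+3(r-1)\ge m+\rho+2.$$
The events at $u_1$ and $u_{r-1}$ lie in one window, which gives $u_{r-1}+1\le\rho$. Thus all vertices below $0$ are visited in phase $1$, and all vertices in $[\rho,\infty)$ are visited in phase $r$. Neither of these two sets contains an $m$-clique.

Consequently the rays $(-\infty,x)$ with $x\le0$ or $x\ge\rho+1$ have cost at most $m$. It remains to pass from $(-\infty,0)$ to $(-\infty,\rho+1)$.

Regard $[0,1)$ as a circle. Colour its points in $V+1$ red and its points in $V-\rho$ blue. Add dummy points so that each colour has exactly $m-1$ points. Start just after a point at which the running count of red minus blue points is smallest. Every half-open arc $J$ starting there contains at least as many red points as blue points (the cycle lemma).

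Let $J$ grow from the empty set to the whole circle, and put
$$Y_J=(-\infty,0)\cup\bigcup_{i=0}^{\rho}(J+i).$$
This is a down-set with at most $\rho+2$ components, whether or not $J$ wraps around. Its top is
$$\big(([0,1)\setminus J)-1\big)\cup(J+\rho),$$
which contains at most $m-1$ vertices. Hence $\operatorname{cost}(Y_J)\le m+\rho+1\le k-1$.

Vertices are added one at a time, because their residues are distinct. Lemma 6 completes the proof of Theorem 1. ∎

## 3. Proof of Theorem 3(a)

As in [11], we find a cheap cut in each block of $n$ layers. Here the layers are iterates of an arc under a circle homeomorphism, as in the classical theory of rotation numbers.

Every proper circular-arc graph has a proper model with distinct endpoints in which no two arcs cover the circle (Tucker; see [6, Chapter 8]). Take such a model of $G$, and identify each vertex with the initial point of its arc. Thus $V\subset\mathbb R/\mathbb Z$.

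Lift the arcs to the real line. Since none contains another, the map from initial points to terminal points is increasing. Extend it piecewise linearly to a homeomorphism $\tilde T$ of $\mathbb R$. Then
$$\tilde T(x+1)=\tilde T(x)+1,\qquad x<\tilde T(x)<x+1.$$
Let $T$ be the induced homeomorphism of the circle. Vertices $u,v$ are adjacent if and only if $v\in(u,Tu)$ or $u\in(v,Tv)$, and these never both hold. If $G\in\mathcal U_\theta$, take $T$ to be the rotation by $\theta$ instead.

**Lemma 9.** *Suppose $X\subseteq\mathbb R/\mathbb Z$ has at most $b$ components, and at most $e$ vertices lie in $(X\setminus TX)\cup(X\setminus T^{-1}X)$. Then $\mu(V\cap X)\le2b+1+e$.*

*Proof.* Let $\tilde X$ be the preimage of $X$ in $\mathbb R$. Represent each remaining vertex of $X$ by $v\in[0,1)$. Its closed neighbourhood consists of the vertices with a lift in $(\tilde T^{-1}v,\tilde Tv)$. Both ends of this interval lie in $\tilde X$, and the pair of components containing them determines $N(v)\setminus X$.

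As $v$ increases, each member of the pair moves monotonically through at most $b+1$ components. So at most $2b+1$ pairs occur. ∎

Call an arc $I=[x,x')$ a *base* if $I,TI,\dots,T^nI$ are pairwise disjoint and $x'=T^qx$ for some integer $q$ with $1\le|q|\le n$. Every iterate of a base is a base. For $c:I\to\mathbb Z$, write
$$\Gamma(c)=\{T^{c(y)}y:y\in I\}.$$

**Lemma 10.** *Let $I$ be a base. At least one of the following holds.*

1. *$G$ contains some $H_n^\theta$. If $T$ is an irrational rotation, $\theta$ is its angle.*
2. *There is a right-continuous step function $c:I\to\{0,\dots,n-1\}$ of total variation at most $3n$ with $|V\cap\Gamma(c)|\le3n$.*

*Proof.* Let $Y_i=\{y\in I:T^iy\in V\}$. Consider the pairs $(i,j)$ with $0\le i<n$ and $1\le j\le n$. The *predecessors* of $(i,j)$ are $(i+1,j)$ and $(i-1,j-1)$, when these are in range. Passing to a predecessor decreases $2j-i$ by one.

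In increasing order of $2j-i$, choose $y_{i,j}$ to be the first point of $Y_i$ after the points chosen for all predecessors of $(i,j)$.

*Suppose some choice fails.* Trace backwards from it, always taking the predecessor with the latest chosen point. In forward order, this gives a chain of $p\le3n$ pairs. Their first coordinates $i_1,\dots,i_p$ satisfy $|i_{t+1}-i_t|=1$. Let the chosen points be $z_1<\dots<z_{p-1}$, and put $z_0=x$ and $z_p=x'$.

By construction, $(z_{t-1},z_t)$ contains no point of $Y_{i_t}$. Setting $c=i_t$ on $[z_{t-1},z_t)$ gives outcome 2.

*Suppose all choices succeed.* Put $v_{i,j}=T^iy_{i,j}$. The inequalities $y_{i+1,j}<y_{i,j}<y_{i+1,j+1}$ give
$$v_{i+1,j'}\in(v_{i,j},Tv_{i,j})\iff j'\le j. \tag{1}$$

Let $\tilde I$ be a lift of $I$. For $1\le d\le n$, the interval $\tilde T^d\tilde I$ lies between $\tilde I+a_d$ and $\tilde I+a_d+1$ for some integer $a_d$. Iterating gives, for $z\in\tilde I$ and $1\le d,e\le n$,
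$$ea_d<\tilde T^{de}z-z<d(a_e+1).$$
Hence $\max_d a_d/d<\min_e(a_e+1)/e$. Choose an irrational $\theta$ between these two numbers. If $T$ is an irrational rotation, its angle is such a choice. Since $a_1=0$, we have $0<\theta<1$.

The intervals $\tilde T^i\tilde I+a$, for $0\le i\le n$ and $a\in\mathbb Z$, are now ordered in the same way as the numbers $i\theta+a$. So for $i'\notin\{i,i+1\}$,
$$v_{i',j'}\in(v_{i,j},Tv_{i,j})\iff (i'-i)\theta\bmod1\in(0,\theta). \tag{2}$$

If $\theta>1/2$, then (1) and (2) put each of $v_{0,1},v_{1,1}$ in the arc of the other, which is excluded. Thus $\theta<1/2$. Vertices in the same arc $T^iI$ are pairwise adjacent. Together with (1) and (2), this shows that the $v_{i,j}$ induce $H_n^\theta$. ∎

From now on, assume that outcome 1 never occurs. We construct an ordering whose prefixes all have $\mu\le45n$. By Lemma 4, this proves (a).

**Lemma 11.** *Let $I$ be a base, and let $Z=TZ$ be a subset of the circle with at most $n$ components. Starting from $V\cap Z$, one can add the remaining vertices of $\bigcup_{i\in\mathbb Z}T^iI$ one at a time while keeping $\mu\le45n$.*

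*Proof.* Apply Lemma 10 to each base $T^{jn}I$. This gives step functions
$$c_j:I\to\{jn,\dots,jn+n-1\}$$
of variation at most $3n$, with $|V\cap\Gamma(c_j)|\le3n$. Choose $j_0$ so that every vertex to be added lies in some $T^iI$ with $i\ge(j_0+1)n$. Put $c=c_{j_0}$.

For $j\ge j_0$ and $t\in[x,x']$, let $d$ equal $c_{j+1}$ on $[x,t)$ and $c_j$ on $[t,x')$. Its variation is at most $8n$. Define
$$X=X_{j,t}=\{T^iy:\ y\in I,\ c(y)\le i\le d(y)\}.$$
The argument does not require these representations $T^iy$ to be unique.

We have $X\setminus TX\subseteq\Gamma(c)$ and $X\setminus T^{-1}X\subseteq\Gamma(d)$. Together these sets contain at most $9n$ vertices.

The set $X$ is a finite union of half-open arcs. A right endpoint of a component lies outside $X$, and has the form $T^iy$ with $y\in(x,x']$ and $c(y-)\le i\le d(y-)$. There are two possibilities.

- If $y<x'$, then $i\notin[c(y),d(y)]$. The number of such pairs $(i,y)$ is at most the sum of the variations of $c$ and $d$, hence at most $11n$.
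- If $y=x'=T^qx$, then $i+q\notin[c(x),d(x)]$. The number of such $i$ is at most
$$|c(x'-)+q-c(x)|+|d(x'-)+q-d(x)|\le2n+3n.$$

Thus $X\cup Z$ has at most $17n$ components. Since $Z$ is invariant, Lemma 9 gives
$$\mu(V\cap(X\cup Z))\le43n+1.$$

The sets $X_{j,t}$ increase with $t$, and $X_{j,x'}=X_{j+1,x}$. They eventually contain every vertex to be added. When $t$ passes a point $y$, the only new points are among the $T^iy$ with $c_j(y)<i\le c_{j+1}(y)$. There are fewer than $2n$ of these, so adding the new vertices in any order keeps $\mu\le45n$.

Finally, the first set $X_{j_0,x}=\Gamma(c)$ has at most $3n$ vertices, and $\mu(V\cap Z)\le2n+1$. So these initial vertices can also be added in any order. ∎

It remains to cover $V$ by the orbits of suitable bases.

**Case 1: $T$ has no periodic point of period at most $n$.** Fix $x$. Among the points $T^ix$ with $1\le|i|\le n$, let $T^qx$ be the first after $x$ on the circle. Put $I=[x,T^qx)$.

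If $I$ met $T^iI$ for some $1\le i\le n$, one of these arcs would contain the initial point of the other. Then $T^ix$ or $T^{-i}x$ would lie in $I$, which is impossible. So $I$ is a base.

The arcs $T^{qj}I$, $j\ge0$, are consecutive. They cover the circle, since otherwise their endpoints would converge to a fixed point of $T^q$. Apply Lemma 11 with $Z=\emptyset$.

**Case 2: $T$ has a periodic orbit of size $q\le n$.** This orbit cuts the circle into half-open arcs $B,TB,\dots,T^{q-1}B$, and $T^q$ is an increasing homeomorphism of $B$.

Partition $B$ into *pieces*: the individual fixed points of $T^q$, and the maximal open intervals without fixed points. For each piece $P$, the set $\widehat P=\bigcup_{0\le i<q}T^iP$ is invariant under $T$. Process from left to right the finitely many pieces for which $\widehat P$ contains a vertex.

When $P$ is reached, let $Z$ be the union of the sets $\widehat{P'}$ over all pieces $P'$ to its left. This set is invariant and has at most $q$ components. The vertices already ordered are exactly those in $Z$.

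If $P$ is a point, add the at most $q$ vertices of $\widehat P$ in any order. By Lemma 9, $\mu$ stays at most $3n+1$.

If $P$ is an interval, take $x\in P$, and let $x'$ be whichever of $T^qx,T^{-q}x$ lies to its right in $P$. The iterates of $I=[x,x')$ partition $\widehat P$. So $I$ is a base, and Lemma 11 adds the vertices of $\widehat P$.

This proves Theorem 3(a). ∎

## 4. Proof of Theorem 3(b)

We may assume $n\ge4$. Put $m=\lfloor n/2\rfloor\ge2n/5$ and
$$W=\{(a+b-2,\ a+1):1\le a,b\le m\}\subseteq V(H_n^\theta).$$
Regard $W$ as an auxiliary $m\times m$ square grid in the coordinates $a,b$.

Take an expression for $H_n^\theta$ with $w$ labels. Some subexpression has a vertex set $X$ containing between one third and two thirds of $W$. Vertices with the same label there have the same neighbours outside $X$, so $\mu(X)\le w$. Colour the vertices by the indicator function $\chi$ of $X$.

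The auxiliary grid has at least $m$ bichromatic edges. This is clear if all its rows, or all its columns, are bichromatic. Otherwise all monochromatic rows and columns have the same colour. The other colour is then confined to the intersections of the $g$ bichromatic rows with the $h$ bichromatic columns. So $gh\ge m^2/3$, and $g+h\ge m$.

Let $A$ be the adjacency matrix of $H_n^\theta$, with ones on the diagonal. Put
$$M_{uv}=A_{uv}(\chi(u)-\chi(v)).$$
This real matrix is skew-symmetric and has rank at most $2\mu(X)\le2w$. For $1\le j,j'<n$, define
$$K_{(i,j),(i',j')}=(e_{i,j}-e_{i,j+1})^{\mathsf T}M\,(e_{i',j'}-e_{i',j'+1}),$$
where the $e_{i,j}$ are the standard basis vectors. Then $K$ is skew-symmetric and $\operatorname{rank}K\le2w$.

An entry of $K$ vanishes whenever the corresponding $2\times2$ submatrix of $A$ is constant. Up to transposition, the only other entries are
$$K_{(i,j),(i+1,j)}=\pm\big(\chi(i,j)-\chi(i+1,j+1)\big),$$
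$$K_{(i,j),(i+1,j+1)}=\pm\big(\chi(i,j+1)-\chi(i+1,j+1)\big).$$
The first comes from a submatrix with a single zero, and the second from a submatrix with a single one.

Each bichromatic edge of the auxiliary grid therefore gives two nonzero entries. So $K$ has at least $2m$ nonzero entries, with at most four in each row and each column. It thus has at least $m/2$ nonzero rows. A set of columns spanning the column space has a nonzero entry in each of these rows, so $\operatorname{rank}K\ge m/8$.

Hence $w\ge m/16\ge n/40$. ∎

## 5. Proof of Theorem 3(c)

For $k\ge2$, a *Farey interval of order $k$* is a component of the set obtained from $(0,1/2)$ by deleting all fractions with denominator at most $k$.

**Lemma 12.** *If $\alpha,\beta$ lie in the same Farey interval of order $k$, then $\mathcal U_\alpha$ and $\mathcal U_\beta$ have the same graphs on at most $k$ vertices.*

*Proof.* Take a model for $\alpha$ with points $x_a\in[0,1)$. Each positive difference lies in one of $(0,\alpha)$, $(\alpha,1-\alpha)$ and $(1-\alpha,1)$. Record these conditions as inequalities
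$$x_b-x_a>e\alpha+z,\qquad e\in\{-1,0,1\},\ z\in\mathbb Z.$$
A solution with $\beta$ in place of $\alpha$ is a model of the same graph for $\beta$.

A finite system of strict difference inequalities is solvable exactly when the right-hand sides have negative sum around every simple directed cycle. Here each such sum has the form $e'\alpha+z'$ with integers $|e'|\le k$ and $z'$. Its sign is constant on the Farey interval. ∎

To see that $H_n^\theta\in\mathcal U_\theta$, place $(i,j)$ at $i\theta+(2j-i)\delta$ for a sufficiently small $\delta>0$.

Now let $F\in\mathcal U_\theta$ have at most $k$ vertices. Let $J$ be the Farey interval of order $k$ containing $\theta$, and let $P/Q\in J$ have the least possible denominator. The mediant of the endpoints lies in $J$, so $k<Q\le2k$.

By Lemma 12, $F$ has a model for $P/Q$. Write each of its points uniquely as
$$iP/Q+y\pmod1,\qquad 0\le i<Q,\quad 0\le y<1/Q.$$
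After a perturbation, the values $y$ are distinct. Since $Q>k$, some index $i$ is unused, and after a rotation we may take it to be $Q-1$. Map each point to $(i,j)$, where $j$ is the rank of its value $y$.

Consider two points mapped to $(i,j)$ and $(i+d,j')$, where $0\le d\le Q-2$.

- If $d=0$, they are adjacent.
- If $d=1$, they are adjacent exactly when $j'<j$. Here we use $2P+1\le Q$. Since $j\ne j'$, this agrees with the rule $j'\le j$.
- If $d\ge2$, then $dP\not\equiv\pm P\pmod Q$, so they are adjacent exactly when $\|dP/Q\|<P/Q$. The function $\|d\alpha\|-\alpha$ has no zero in $J$, since a zero would be a fraction of denominator at most $d+1<Q$. So the condition is equivalent to $\|d\theta\|<\theta$.

The map is therefore an induced embedding of $F$ in $H_{2k}^\theta$. ∎

## 6. Proof of Theorem 2

Each $\xi\in\Xi$ determines a nested sequence of Farey intervals $J_k(\xi)$, $k\ge2$. For irrational $\xi$, take the interval containing it. For $r^+$ or $r^-$, take the interval containing the points immediately to the right or left of $r$, respectively.

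Every nested sequence, with one Farey interval of each order, arises from a unique $\xi$. Indeed, the closures shrink to a point. If that point is rational, the intervals eventually lie on one fixed side of it.

By Lemma 12, the classes $\mathcal U_\xi$ and $\mathcal U_\alpha$ agree on graphs with at most $k$ vertices whenever $\alpha\in J_k(\xi)$.

**The equivalence.** The implication $1\Rightarrow2$ is immediate.

For $3\Rightarrow1$, choose an irrational $\theta\in J_{n^2}(\xi)$. By Theorem 3(b) and (c), the graph $H_n^\theta$ belongs to $\mathcal U_\xi$ and has clique-width at least $n/40$.

For $2\Rightarrow3$, call a Farey interval $J$ of order $k$ *good* if $\mathcal C$ includes every graph on at most $k$ vertices in $\mathcal U_\alpha$, for $\alpha\in J$. Theorem 3(a) with $n=2k$, together with (c), gives a good interval of every order. A Farey interval of smaller order containing a good interval is good. König's lemma therefore gives a nested sequence of good intervals. The corresponding $\xi$ satisfies $\mathcal U_\xi\subseteq\mathcal C$.

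**Incomparability.** Let $N$ be even and $0\le m<N/2$. Let $C_N^m$ be the graph on $\mathbb Z/N\mathbb Z$ joining distinct vertices at cyclic distance at most $m$. We claim that
$$C_N^m\in\mathcal U_\alpha\iff \frac mN<\alpha<\frac{m+1}N. \tag{3}$$
Equally spaced points prove the implication from right to left.

Conversely, lift a model to an increasing sequence with $x_{i+N}=x_i+1$. Let $b_i$ be the number of its points in $(x_i,x_i+\alpha)$. The graph is $2m$-regular, so the closed neighbourhood of $i$ consists of the $2m+1$ consecutive indices ending at $i+b_i$.

The sequence $i+b_i$ is nondecreasing. Distinct vertices of $C_N^m$ have distinct closed neighbourhoods, so it is strictly increasing. Thus $b_i$ is nondecreasing and periodic, hence constant. Counting edges gives $b_i=m$. Summing
$$x_{i+m}-x_i<\alpha<x_{i+m+1}-x_i$$
over one period proves (3).

Now let $\xi\ne\xi'$. For some $k$, the intervals $J_k(\xi)$ and $J_k(\xi')$ lie on opposite sides of a fraction. Let $N\ge k$ be an even multiple of its denominator. Then $J_N(\xi)$ and $J_N(\xi')$ lie in different intervals of the form $(m/N,(m+1)/N)$. By (3), each of $\mathcal U_\xi$ and $\mathcal U_{\xi'}$ has a graph missing from the other.

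Together with the equivalence, this shows that the classes $\mathcal U_\xi$ are exactly the minimal ones.

**The bound.** Let $F,G\in\mathcal U_\xi$, where $F$ has $k\ge2$ vertices and $G$ is $F$-free. Both graphs belong to $\mathcal U_\theta$ for some irrational $\theta$. By Theorem 3(c), $G$ is $H_{2k}^\theta$-free. Theorem 3(a) then gives $\operatorname{lcw}(G)\le92k$. The case $k=1$ is trivial. ∎
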